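\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Determinants of Laplacians with Mixed Dirichlet--Neumann Conditions on Surfaces with Curvilinear Polygonal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the zeta regularized determinant of the Laplacian on a compact surface with corners for every distribution of Dirichlet and Neumann conditions among its sides. It equals the square root of the determinant on the closed double, multiplied by explicit local factors and finite determinants built from harmonic one-forms. No constant is left undetermined. The curvature may vary, the sides may be curved, and the surface may have any topology, orientable or not. This extends Kalvin's theorem on the two pure conditions for geodesic polygons of constant curvature. The proof determines the quotient of two dual determinants from analytic torsion, and their product from a Krein formula in a specially chosen flat metric. As applications, we obtain an Aurell--Salomonson formula for all mixed problems on Euclidean polygons and an obstruction to Dirichlet--Neumann isospectrality.
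\end{abstract}

\section{Introduction and main result}\label{S1}

We study the Laplacian on a compact surface with corners when each side carries either the Dirichlet or the Neumann condition. We reduce its determinant, for every such choice, to the determinant on one closed surface, the double.

Kalvin~\cite[Theorem~1.1]{K} obtained this reduction for the pure Dirichlet and pure Neumann problems on orientable surfaces of constant curvature with geodesic sides. These two problems are the odd and even parts of the problem on the double. A mixed problem is not: its eigenfunctions become two-valued after reflection. One can apply~\cite{K} to the surface doubled along its Neumann sides, but this introduces the determinant on a two-sheeted cover of the double, which changes with the boundary condition. The formula below involves no such determinant. It also dispenses with constant curvature, geodesic sides and orientability.

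Mixed determinants were computed for the disk with a Dirichlet semicircle in~\cite{Do}; for the annulus see~\cite{HBB}. Thorn~\cite{Th} treated certain flat polygonal worldsheets by factorization arguments. The physics literature also contains formulae for smooth surfaces with boundaries and crosscaps~\cite{Bl}, and for two-valued fields on closed surfaces~\cite{Z,DVV}. Heat trace expansions on curvilinear polygons are proved in~\cite{NRS,Kr}, and comparison formulae for determinants in~\cite{AKR,Kr,KJFA}. We know of no earlier formula for general mixed conditions.

Let $M$ be a compact connected surface with a conformal structure and $\partial M\ne\varnothing$. Its double $X$ is the orientation cover of $M$, with the two points over each boundary point identified. This is a closed Riemann surface of genus $g=1-\chi(M)$, and $M=X/\iota$ for an antiholomorphic involution $\iota$. A \emph{local parameter} at $p\in M$ is a holomorphic or antiholomorphic coordinate $z$ on $X$ centred over $p$. If $p\in\partial M$, we require $z\circ\iota=\bar z$ and identify $M$ locally with $\operatorname{Im}z\ge0$.

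A conformal metric $m$ on $M$ is \emph{admissible} if it is smooth outside a finite set $P\subset M$ and, in some local parameter $z=z_p$ at each $p\in P$,
\begin{equation}\label{adm}
 m=\alpha_p^2|z|^{2\alpha_p-2}e^{2\rho}|dz|^2,\qquad
 |\nabla^j\rho|\le C_j|z|^{\varepsilon-j}\quad(j\ge0),
\end{equation}
with $\alpha_p>0$ and $\varepsilon>0$. We call $z_p$ \emph{normalized}; the metric determines $|dz_p|$ at $p$. Thus $p$ is a corner of angle $\pi\alpha_p$ or an interior conical point of angle $2\pi\alpha_p$. Any smooth point can be added to $P$, with $\alpha_p=1$. All curvilinear polygons with positive angles are admissible, as are the metrics of~\cite{K}; see Remark~\ref{R2}.

A \emph{boundary condition} is a locally constant function $B:\partial M\setminus Q\to\{\pm1\}$ that changes sign at each point of a finite set $Q$ of \emph{junctions}. We write $|Q|=2n$ and assume $Q\subset P$. Let $\partial_N$ and $\partial_D$ be the closures of $\{B=1\}$ and $\{B=-1\}$. The operator $\Delta_m^B$ in $L^2(M,m)$ is given by the form $\int_M|du|^2$ on the functions in $H^1(M)$ vanishing on $\partial_D$. The pure conditions are $N\equiv1$ and $D\equiv-1$. The Laplacian $\Delta_m$ of the doubled metric is given by the same form on $H^1(X)$. All determinants of Laplacians are zeta regularized, with zero eigenvalues omitted.

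We now describe the two factors in our formula. For $\alpha>0$ put
\begin{equation}\label{gamma}
 \xi(s;\alpha)=\frac1{\Gamma(s)}\int_0^\infty\frac{t^{s-1}\coth t}{e^{t/\alpha}+1}\,dt,\qquad
 \gamma(\alpha)=\frac{\alpha^{1/4}}{\sqrt\pi}\,e^{-\xi'(0;\alpha)/2},
\end{equation}
where $\xi$ is continued analytically from $\Re s>1$. Let $k$ be the geodesic curvature of $\partial M$, equal to $1$ for the unit disk. The local factor is
\begin{equation}\label{Lambda}
 \Lambda_B=\exp\Bigl(\frac1{4\pi}\int_{\partial M}Bk\,ds\Bigr)
 \prod_{p\in(P\cap\partial M)\setminus Q}\alpha_p^{-B(p)/4}\ \prod_{q\in Q}\gamma(\alpha_q).
\end{equation}

Let $\mathcal H_B$ be the space of real, square integrable, closed and coclosed one-forms, smooth on $M\setminus Q$, with zero tangential component on $\partial_D$ and zero normal component on $\partial_N$. Periods identify it with $H^1(M,\partial_D;\mathbb R)$. Let $v_1,\dots,v_g$ be the basis of $\mathcal H_N$ dual to a basis of $H_1(M;\mathbb Z)$, and let $G$ be its $L^2$ Gram matrix. The global factor is
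\begin{equation}\label{Tcl}
 \Theta_N=\Area(M,m),\qquad \Theta_D=\det G\quad\text{for orientable }M.
\end{equation}
We call these two cases \emph{classical}. In all other cases
$$
 d:=\dim\mathcal H_B=g-1+n.
$$

Suppose that $B$ is not classical and $d\ge1$. Locally, each of the above forms is $a=\Re(f_a(z)\,dz)$ with $f_a$ holomorphic. We call $\theta\in\mathcal H_B$ \emph{generic} if the zeros of $f_\theta$ in $M\setminus Q$ are simple and
$$
 \kappa_q:=\lim_{z_q\to0}|z_q|\,|f_\theta(z_q)|^2>0,\qquad q\in Q.
$$
Generic forms exist by Lemma~\ref{L51}. For $a,a'$ both in $\mathcal H_N$ or both in $\mathcal H_B$, set
$$
 [a,a']=\sum_{x:\,\theta(x)=0}\mu_x\,\frac{\Re\bigl(f_a(x)\overline{f_{a'}(x)}\bigr)}{|f_\theta'(x)|},
$$
where $\mu_x=2$ in the interior and $\mu_x=1$ on the boundary. The terms do not depend on the local parameters. Complete $\theta_1=\theta$ to a basis $\theta_1,\dots,\theta_d$ of $\mathcal H_B$. Let $\Pi$ be its matrix of periods over a basis of $H_1(M,\partial_D;\mathbb Z)$ modulo torsion. Put $\tau=2$ if $B=D$ and $\tau=1$ otherwise. With empty determinants equal to one, define
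\begin{equation}\label{Theta}
 \Theta_B=\frac{\pi|\det\Pi|}{\tau}
 \left(\frac{\det([v_i,v_j])_{i,j=1}^{g}}{\det([\theta_i,\theta_j])_{i,j=2}^{d}}\right)^{1/2}
 \prod_{q\in Q}\kappa_q^{-1/8}.
\end{equation}
The proof will show that both determinants are positive.

There remain three cases with $d=0$. The first is the half-plane, with coordinate $x$ and two junctions $x_1,x_2$. The second is the annulus $(\mathbb R/\mathbb Z)\times[0,a]$, with different conditions on its two circles. The third is the M\"obius band $\mathbb R\times[-a/2,a/2]$ modulo $(x,y)\sim(x+1,-y)$, with $B=D$. In these cases $\Theta_B$ is, respectively,
\begin{equation}\label{Texc}
\begin{gathered}
 \pi|x_1-x_2|^{1/4}\prod_{q\in Q}\Bigl|\frac{dz_q}{dx}(q)\Bigr|^{1/8},\\
 \Bigl(\sum_{j\in\mathbb Z}(-1)^je^{-4\pi aj^2}\Bigr)^{-2},\qquad
 \Bigl(\sum_{j\in\mathbb Z}e^{-\pi aj^2}\Bigr)^{-2}.
\end{gathered}
\end{equation}

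\begin{theorem}\label{Thm}
For every admissible metric $m$ and every boundary condition $B$, the spectral zeta functions of $\Delta_m^B$ and $\Delta_m$ are regular at zero, and
\begin{equation}\label{main}
 \det\Delta_m^B=\left(\frac{\det\Delta_m}{\Area(M,m)\det G}\right)^{1/2}\Lambda_B\,\Theta_B .
\end{equation}
In particular, \eqref{Theta} does not depend on the choice of $\theta_1,\dots,\theta_d$.
\end{theorem}

The quotient of squared Reidemeister and $L^2$ norms in~\cite{K} equals $\Area(M,m)/\det G$; see~\cite[Section~6]{K}. Hence the classical cases of~\eqref{main} with $k=0$ contain the theorem of~\cite{K}. Zero angles and Robin or oblique conditions are outside the scope of this paper.

The proof has three steps. First we show that the validity of~\eqref{main} does not depend on the metric. A change of the angle at one vertex has a purely local effect, which can be read off from spherical lunes. Next we pair $B$ with the dual condition, in which the Dirichlet and Neumann parts are exchanged. The quotient of the two determinants is an analytic torsion. Finally, we find their product in the flat metric defined by $\theta$. In this metric, restricting the form domain of $\partial\partial^*$ on $X$ to a subspace of finite codimension gives the sum of the two dual Laplacians. The comparison of Friedrichs and holomorphic extensions used here goes back to Hillairet and Kokotov~\cite{HK1,HK2}. We adapt it to a two-valued differential and keep track of all constants.

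Section~\ref{S2} contains the heat trace estimates, and Section~\ref{S3} the dependence on the metric. The quotient and the product are computed in Sections~\ref{S4} and~\ref{S5}; the latter ends with the proof of Theorem~\ref{Thm}. Section~\ref{S6} gives applications.

\section{Short time heat trace asymptotics}\label{S2}

We also consider functions with values in the orientation bundle of $M$. The \emph{dual} problem $B^*$ is the condition $-B$ imposed on such functions, and $\Lambda_{B^*}:=\Lambda_{-B}$. For orientable $M$ it is just $-B$. Splitting functions on $X$ into even and odd parts gives
\begin{equation}\label{split}
 \Delta_m\simeq\Delta_m^N\oplus\Delta_m^{N^*}.
\end{equation}
Everything in this section and the next holds for both kinds of functions.

The maps $z\mapsto|z|^{\alpha_p-1}z$ show that $(M,m)$ is bi-Lipschitz equivalent to a smooth compact Riemannian surface with boundary. By the min-max principle, the spectrum is discrete and
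\begin{equation}\label{weyl}
 \Tr(1+t\Delta)^{-2}\le C/t,\qquad 0<t\le1.
\end{equation}
The same constant works for all smaller conformal metrics, and for subdomains with the Dirichlet condition on the cut.

\begin{lemma}\label{L21}
Let $\Delta_1,\Delta_2$ be two such operators satisfying~\eqref{weyl}, and let $\psi$ be a bounded function. Suppose that the two problems are isomorphic on the $R$-neighbourhoods of $\operatorname{supp}\psi$. Then, for all $j$ and $t\le\min(1,R^2)$,
$$
 |\Tr(\psi e^{-t\Delta_1})-\Tr(\psi e^{-t\Delta_2})|\le C_j\|\psi\|_\infty\,t^{-1}(t/R^2)^j .
$$
\end{lemma}

\begin{proof}
We use the method of~\cite{CGT}. By finite propagation speed, the operators $\cos(s\sqrt{\Delta_i})\psi$ coincide for $|s|<R$. Cutting off the Fourier transform, write $e^{-tx^2}=F_1(x)+F_2(x)$ with even functions such that $\operatorname{supp}\widehat F_1\subset(-R,R)$ and $|F_2(x)|\le C_j(t/R^2)^j(1+tx^2)^{-2}$. The contributions of $F_1$ cancel, and~\eqref{weyl} bounds those of $F_2$.
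\end{proof}

Let $K$ be the Gaussian curvature and $\nu$ the outward normal. By~\eqref{adm}, $K\,dA$ and $k\,ds$ are integrable. Put
\begin{align*}
 \mathcal E_m(\psi,t)={}&\frac1{4\pi t}\int_M\psi\,dA+\frac1{8\sqrt{\pi t}}\int_{\partial M}B\psi\,ds\\
 &+\frac1{12\pi}\Bigl(\int_M\psi K\,dA+\int_{\partial M}\psi k\,ds\Bigr)-\frac1{8\pi}\int_{\partial M}B\,\partial_\nu\psi\,ds .
\end{align*}
For smooth data without junctions, $\Tr(\psi e^{-t\Delta})=\mathcal E_m(\psi,t)+O(\sqrt t)$, uniformly in $C^\infty$-bounded families; see~\cite{BG}.

We call a family of metrics $e^{2\sigma}m$ \emph{bounded} if the functions $\sigma$ are uniformly bounded, are bounded in $C^\infty_{\rm loc}(M\setminus P)$, and satisfy $|\nabla^j(\sigma-\sigma(p))|\le C_j|z_p|^{\varepsilon-j}$ with common constants. Each $p\in P$ has one of four \emph{types}: interior, $DD$, $NN$ or $DN$.

\begin{lemma}\label{L22}
Let $\psi\in C^\infty(M)$ be constant near each $p\in P$. There is $\delta>0$ such that, uniformly in bounded families of metrics,
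\begin{equation}\label{heat}
 \Tr(\psi e^{-t\Delta_m^B})=\mathcal E_m(\psi,t)+\sum_{p\in P}c_p\psi(p)+O(t^\delta),\qquad t\to0^+.
\end{equation}
The number $c_p$ depends only on $\alpha_p$ and the type of $p$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Near $p$ put $r=|z_p|^{\alpha_p}$ and $\chi_R=\chi(r/R)$. Take $R=t^{1/2-\delta}$.

For small $s$, the metrics $s^{-2}m$ on $\{s/2\le r\le8s\}$, moved to a fixed region by a dilation, form a $C^\infty$-bounded family. The smooth expansion and Lemma~\ref{L21} give
\begin{equation}\label{dyad}
 \Tr\bigl((\chi_{2s}-\chi_s)e^{-t\Delta}\bigr)=\mathcal E_m(\chi_{2s}-\chi_s,t)+O(\sqrt t/s),\qquad s\ge R.
\end{equation}
Sum this over $s=R,2R,4R,\dots$, and use the smooth expansion at a fixed distance from $P$. We find that the trace with weight $\psi-\sum_p\psi(p)\chi_R$ equals its $\mathcal E_m$ up to $O(\sqrt t/R)=O(t^\delta)$.

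It remains to treat the weight $\chi_R$. By Lemma~\ref{L21}, we may replace $M$ by $U_R=\{r<4R\}$, with the Dirichlet condition at $r=4R$. Let $m^0$ be the metric~\eqref{adm} with $\rho=0$, and let $\Delta_0$ and $\Delta_1=e^{-2\rho}\Delta_0$ be the Laplacians of $m^0$ and $m$ on $U_R$. They act in the same space with equivalent norms, and $|\rho|\le\eta:=CR^{\varepsilon/\alpha_p}$. Put $G_i=(t\Delta_i+\mu)^{-1}$, where $\mu$ lies on the contour $\mathcal C=1+e^{\pm2\pi i/3}[0,\infty)$. Then
$$
 G_1-G_0=G_1(1-e^{-2\rho})\,t\Delta_0G_0,\qquad
 e^{-t\Delta_i}=\frac1{2\pi i}\int_{\mathcal C}e^\mu G_i^2\,d\mu .
$$
By scaling and~\eqref{weyl}, the Hilbert--Schmidt norms of $G_i$ are $O(R/\sqrt t)$, uniformly on $\mathcal C$. The operator $t\Delta_0G_0$ is uniformly bounded. Hence $e^{-t\Delta_1}-e^{-t\Delta_0}$ is $O(\eta R^2/t)$ in the trace norm. The same bound holds for $\mathcal E_m(\chi_R,t)-\mathcal E_{m^0}(\chi_R,t)$. For small $\delta$ it is $O(t^\delta)$.

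Finally, by scaling, $\Tr(\chi_Re^{-t\Delta_0})-\mathcal E_{m^0}(\chi_R,t)=\Phi(t/R^2)$, where $\Phi$ depends only on $\alpha_p$ and the type. Lemma~\ref{L21} and the smooth expansion with weight $\chi_{R'}-\chi_1$, $1\le R'\le2$, give $\Phi(t')-\Phi(t)=O(\sqrt t)$ for $t/4\le t'\le t$. Therefore $\Phi(t)=c_p+O(\sqrt t)$ for some $c_p$, and~\eqref{heat} follows.
\end{proof}

Taking the Mellin transform of~\eqref{heat} with $\psi=1$, and using~\eqref{split}, we see that all the zeta functions in Theorem~\ref{Thm} are regular at zero.

\begin{remark}\label{R2}\rm
At a vertex of a geodesic polygon of constant curvature $K$, \eqref{adm} holds with $\rho=-\log(1+K|z|^{2\alpha_p}/4)$. Consider more generally a corner of angle $\pi\alpha>0$ between smooth arcs in a smooth metric, and let $w$ be an isothermal coordinate centred there. The map $w\mapsto w^{1/\alpha}$ straightens the corner to a $C^{1,\varepsilon}$ arc, where $0<\varepsilon<\min(\alpha,1)$. The Kellogg--Warschawski theorem~\cite[Theorem~3.6]{P} then gives $\rho=O(|z|^\varepsilon)$. Writing $m=e^{2\phi}|dz|^2$, we have $-4\rho_{z\bar z}=Ke^{2\phi}$ inside, and the Euclidean normal derivative of $\rho$ on the boundary is $ke^\phi$. Elliptic estimates on rescaled half-annuli yield the remaining bounds in~\eqref{adm}.
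\end{remark}

\section{Determinant comparison under conformal change}\label{S3}

Put $W_B(m)=\log\det\Delta_m^B$ if the kernel is trivial, and
$$
 W_B(m)=\log\bigl(\det\Delta_m^B/\Area(M,m)\bigr)
$$
if it consists of the constants. Fix a local parameter $x_q$ at each junction, and define
\begin{equation}\label{I}
 I_B(m)=W_B(m)-W_D(m)-\log\frac{\Lambda_B}{\Lambda_D}-\frac18\sum_{q\in Q}\log\Bigl|\frac{dz_q}{dx_q}(q)\Bigr| .
\end{equation}
By~\eqref{gamma} and~\eqref{Lambda},
\begin{equation}\label{LBD}
 \frac{\Lambda_B}{\Lambda_D}=\exp\Bigl(\frac1{2\pi}\int_{\partial_N}k\,ds\Bigr)
 \prod_{p\text{ of type }NN}\alpha_p^{-1/2}\ \prod_{q\in Q}\frac{e^{-\xi'(0;\alpha_q)/2}}{\sqrt\pi}.
\end{equation}

\begin{proposition}\label{P31}
The number $I_B(m)$ does not depend on the admissible metric $m$.
\end{proposition}

The proof follows two lemmas. The first concerns the spherical lune of angle $\pi\alpha$, that is, the upper half-plane with the metric
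$$
 m_\alpha=4\alpha^2|x|^{2\alpha-2}(1+|x|^{2\alpha})^{-2}|dx|^2.
$$
We use the parameters $x$ at $0$ and $-1/x$ at $\infty$. The normalized parameters are $2^{1/\alpha}$ times these. The pure conditions on the lune were compared in~\cite[Section~4]{K2}.

\begin{lemma}\label{L32}
Let $B$ be Dirichlet on one side of the lune and Neumann on the other. Then $I_B(m_\alpha)=\log\pi$, and $I_N(m_\alpha)$ is independent of $\alpha$. The coefficients in~\eqref{heat} satisfy
\begin{equation}\label{cc}
 c_{NN}(\alpha)=c_{DD}(\alpha),\qquad c_{DN}(\alpha)=c_{DD}(\alpha)-\frac1{16\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Separation of variables gives the eigenvalues $y(y+1)$, where $y=j+l/\alpha$ and $j=0,1,\dots$. The index $l$ runs through $1,2,\dots$ for $D$, through $0,1,\dots$ for $N$, and through $\frac12,\frac32,\dots$ for $B$.

Thus $N$ differs from $D$ by the eigenvalues $j(j+1)$, which do not depend on $\alpha$. The area is $2\pi\alpha$ and $\Lambda_N/\Lambda_D=1/\alpha$, so $I_N(m_\alpha)$ is constant. The expansion of $\sum_je^{-tj(j+1)}=\frac12\sqrt{\pi/t}\,e^{t/4}+O(t^\infty)$ has no constant term. This gives the first equality in~\eqref{cc}.

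Let $\sum'$ denote the sum over the values of $y$ for $B$ minus the sum for $D$. Then
$$
 \sum\nolimits'e^{-ty}=\frac1{(1-e^{-t})(e^{t/2\alpha}+1)},
$$
and consequently
$$
 Z(s):=\sum\nolimits'\bigl(y^{-s}+(y+1)^{-s}\bigr)=2^s\xi(s;\alpha).
$$
Expanding the integrand in~\eqref{gamma} at $t=0$ gives $\xi(0;\alpha)=-1/(4\alpha)$. For $|s|\le1/4$,
\begin{align*}
 (y(y+1))^{-s}-\tfrac12\bigl(y^{-2s}+(y+1)^{-2s}\bigr)
 &=-\tfrac12\bigl(y^{-s}-(y+1)^{-s}\bigr)^2\\
 &=-\tfrac12s^2\bigl(y^{-2s-2}+O(y^{-5/2})\bigr).
\end{align*}
The function $\sum'y^{-2s-2}$ is regular at $s=0$, because $\sum'e^{-ty}=O(1/t)$. Hence the difference of the spectral zeta functions is $\frac12Z(2s)+O(s^2)$. Its value at zero is $-1/(8\alpha)$. As there are two vertices, this proves the second equality in~\eqref{cc}. Its derivative gives
$$
 W_B-W_D=-Z'(0)=-\xi'(0;\alpha)+\frac{\log2}{4\alpha}.
$$
Substituting this and~\eqref{LBD} in~\eqref{I}, we get $I_B(m_\alpha)=\log\pi$.
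\end{proof}

Let $\sigma\in C^\infty(M)$ be constant near each point of $P$, and let $\Delta_u=e^{-2u\sigma}\Delta_m^B$. We recall the usual derivation of the Polyakov--Alvarez formula; cf.~\cite{OPS}. For large $\Re s$, with the kernel omitted, $\partial_u\Tr\Delta_u^{-s}=2s\Tr(\sigma\Delta_u^{-s})$. By Lemma~\ref{L22}, this identity continues to a neighbourhood of $s=0$, locally uniformly in $u$. The contribution of the kernel is the derivative of the logarithm of the area. Therefore
\begin{equation}\label{var}
 \partial_uW_B(e^{2u\sigma}m)=-2\times\bigl(\text{constant term of }\Tr(\sigma e^{-t\Delta_u})\bigr).
\end{equation}

The next lemma plays the role of~\cite[Proposition~5.1]{K}, but needs no gluing formula.

\begin{lemma}\label{L33}
Consider two problems $(M_i,m_i,B_i)$, $i=1,2$. Suppose that there are local parameters $x$ at $p_i\in M_i$, defined for $|x|<3$, in which $m_1=m_2=|x|^{2\alpha-2}|dx|^2$ and the boundary conditions agree, with no junction other than possibly $p_i$. For $\alpha'>0$ put $\sigma=(\alpha'-\alpha)\chi(2|x|)\log|x|$. Then
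\begin{equation}\label{loc}
 W_{B_1}(e^{2\sigma}m_1)-W_{B_1}(m_1)=W_{B_2}(e^{2\sigma}m_2)-W_{B_2}(m_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_j=(1-\chi(j|x|))\sigma$. Since $\sigma_j$ vanishes near $p_i$, equality~\eqref{loc} for $\sigma_j$ follows from~\eqref{var} and~\eqref{heat}. We pass to the limit $j\to\infty$.

Let $H_j(t)$ be the alternating sum of the four heat traces occurring in~\eqref{loc} for $\sigma_j$, and define $H_\infty$ in the same way for $\sigma$. The metrics $e^{2\sigma_j}m_i$ are bounded above by one admissible metric. Hence~\eqref{weyl} holds uniformly, and the nonzero eigenvalues are uniformly bounded below. Split each trace into the parts over $\{|x|<2\}$ and over its complement. On the first set compare the two surfaces, and on the second compare the two metrics on each surface. The metrics are independent of $j$ in $1\le|x|<3$. Lemma~\ref{L21} therefore gives $|H_j(t)|\le Ct$ for $t\le1$, uniformly in $j\le\infty$. The zero modes cancel, so $|H_j(t)|\le Ce^{-ct}$ for $t\ge1$. The alternating sum of the four logarithms of determinants is thus $-\int_0^\infty H_j(t)\,dt/t$.

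The area densities converge in $L^r$ for some $r>1$. Hence the areas converge, and by Sobolev's embedding the $L^2$ inner products converge in norm as forms on $H^1$. By min-max, each eigenvalue converges, and so $H_j(t)\to H_\infty(t)$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P31}]
We may assume that the two metrics to be compared have the same set $P$.

\emph{Equal angles.} If $\sigma$ is constant near each point of $P$, then \eqref{var}, \eqref{heat} and \eqref{cc} give
$$
 (W_B-W_D)\Big|_m^{e^{2\sigma}m}=\frac1{2\pi}\int_{\partial_N}\partial_\nu\sigma\,ds+\sum_{q\in Q}\frac{\sigma(q)}{8\alpha_q}.
$$
The measure $k\,ds$ changes by $\partial_\nu\sigma\,ds$, and $\log|dz_q/dx_q|$ changes by $\sigma(q)/\alpha_q$. So $I_B$ is unchanged.

Now let $e^{2\sigma}m$ be any admissible metric with the same angles as $m$. Near each $p$, replace $\sigma$ by $\sigma(p)+(1-\chi(j|z_p|))(\sigma-\sigma(p))$. The resulting metrics form a bounded family, and their conformal factors converge uniformly to $\sigma$. The eigenvalues, the coefficients in~\eqref{heat} and the integrals of $k\,ds$ converge. The remainder in~\eqref{heat} is uniform, so dominated convergence in the Mellin transform shows that $W_B$ and $W_D$ converge. Thus $I_B(m)$ depends only on the angles.

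\emph{Change of one angle.} By the first step, we may assume that $m=|x|^{2\alpha-2}|dx|^2$ near $p$, and change $\alpha$ to $\alpha'$ as in Lemma~\ref{L33}. If $p$ is interior or of type $DD$, the lemma applied to $(M,m,B)$ and $(M,m,D)$ shows that $I_B$ does not change.

For the other two types, the lemma shows that the increment of $W_B-W_D$ is the same on all surfaces. The remaining terms in~\eqref{I} are local. Hence the increment of $I_B$ is $\varphi(\alpha')-\varphi(\alpha)$, where $\varphi$ depends only on the type. (The two orientations of a junction are exchanged by $x\mapsto-\bar x$.) Changing both angles of a lune, we obtain $2\varphi(\alpha')-2\varphi(\alpha)=0$ from Lemma~\ref{L32}.
\end{proof}

\section{Dual conditions and the torsion factor}\label{S4}

We use the equality of analytic and Reidemeister torsion in the following form. It is due to Cheeger and M\"uller~\cite{C,Mu} for closed manifolds and to L\"uck and Vishik~\cite{L,V} for manifolds with boundary; see~\cite{BZ,BM} for versions that include non-orientable manifolds.

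\begin{lemma}[Cheeger, M\"uller, L\"uck, Vishik]\label{L41}
Let $\Sigma$ be a compact connected smooth Riemannian surface which is either closed and non-orientable, or has nonempty boundary and is a product near it. Let $G_\Sigma$ be the Gram matrix of the absolute harmonic forms representing a basis of $H^1(\Sigma;\mathbb Z)$. Let $\tau_\Sigma$ be the order of the torsion subgroup of $H_1(\Sigma;\mathbb Z)$, which is $2$ in the first case and $1$ in the second. Then
\begin{equation}\label{CM}
 \frac{\det\Delta_\Sigma^N}{\det\Delta_\Sigma^{N^*}}=\frac{\Area(\Sigma)}{\tau_\Sigma^2\det G_\Sigma}.
\end{equation}
\end{lemma}

To see that this is the cited statement, note that $N^*$ is the absolute problem on two-forms. The nonzero spectrum on one-forms is the union of those on zero-forms and two-forms. The boundary correction is proportional to $\chi(\partial\Sigma)=0$. Compare~\cite[Lemma~5.4 and Section~6]{K}.

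Every conformal class on $M$ contains a metric that is a product near the boundary, and $G$ is conformally invariant. By Proposition~\ref{P31}, $I_N-I_{N^*}$ is constant. Since $\Lambda_{N^*}=\Lambda_N^{-1}$, every admissible metric satisfies
\begin{equation}\label{NN}
 \frac{\det\Delta_m^N}{\det\Delta_m^{N^*}}=\frac{\Area(M,m)}{\det G}\,\Lambda_N^2 .
\end{equation}

\begin{proposition}\label{P42}
Let $B$ be nonclassical, and let $G_B$ be the $L^2$ Gram matrix of a basis $\theta_1,\dots,\theta_d$ of $\mathcal H_B$ with period matrix $\Pi$. For every admissible metric,
\begin{equation}\label{quot}
 \frac{\det\Delta_m^B}{\det\Delta_m^{B^*}}=\frac{(\det\Pi)^2}{\tau^2\det G_B}\,\frac{\Lambda_B}{\Lambda_{B^*}} .
\end{equation}
\end{proposition}

\begin{proof}
Glue two copies of $M$ along $\partial_D$ to obtain a connected surface $\Sigma$, with local parameter $\sqrt z$ at the junctions. It is closed only if $B=D$, and then it is non-orientable. Thus $\tau_\Sigma=\tau$. The forms in $\mathcal H_N$ and $\mathcal H_B$ extend by reflection to the even and odd absolute harmonic forms on $\Sigma$. In particular, the isomorphism $\mathcal H_B\simeq H^1(M,\partial_D;\mathbb R)$ is the odd part of the Hodge isomorphism on $\Sigma$.

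Choose a smooth conformal metric on $\Sigma$ with geodesic boundary. Taking the geometric mean with its reflection, we make it symmetric. Its restriction $m$ to $M$ is admissible, with $k=0$, $P=Q$ and all $\alpha_q=1/2$. By Proposition~\ref{P31}, it suffices to prove~\eqref{quot} for this metric. For it, $\Lambda_B=\Lambda_{B^*}$ and $\Lambda_N^2=2^n$.

Formula~\eqref{CM} holds on $\Sigma$; if $\partial\Sigma\ne\varnothing$, use~\eqref{NN} for $\Sigma$. Decomposition into even and odd parts turns it into
\begin{equation}\label{four}
 \frac{\det\Delta_m^N\det\Delta_m^B}{\det\Delta_m^{N^*}\det\Delta_m^{B^*}}=\frac{2\Area(M,m)}{\tau^2\det G_\Sigma}.
\end{equation}
The folding map $\Sigma\to M$ is a retraction. Together with excision, it gives
$$
 H^1(\Sigma;\mathbb Z)=H^1(M;\mathbb Z)\oplus H^1(M,\partial_D;\mathbb Z).
$$
The first summand spans the even classes and has Gram matrix $2G$. A class in the second summand is supported on one copy of $M$. If $\theta\in\mathcal H_B$ represents it, then its odd part is represented by $\pm\theta/2$ on the two copies and has squared norm $\frac12\|\theta\|^2$. Even and odd forms are orthogonal, so
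$$
 \det G_\Sigma=2^g\det G\cdot2^{-d}\frac{\det G_B}{(\det\Pi)^2},\qquad g-d=1-n.
$$
Dividing~\eqref{four} by~\eqref{NN} proves~\eqref{quot}.
\end{proof}

\section{Product of the dual determinants}\label{S5}

Let $B$ be nonclassical and $d\ge1$. Let $L$ be the flat real line bundle on $X\setminus Q$ that is trivial off $\partial_D$ and has transition factor $-1$ across $\partial_D$. By Schwarz reflection, the pullback of $\theta\in\mathcal H_B$ to $X$ is an $L$-valued harmonic form. Thus $\hat\theta=\theta+i{*\theta}$ is an $L$-valued holomorphic differential. In the same way, $\hat v_1,\dots,\hat v_g$ form a basis of the ordinary holomorphic differentials on $X$.

\begin{lemma}\label{L51}
The differentials $\hat\theta_1,\dots,\hat\theta_d$ form a basis of the square integrable holomorphic $L$-valued differentials. Generic forms are dense in $\mathcal H_B$.
\end{lemma}

\begin{proof}
The real $L$-valued harmonic $L^2$ forms split into $\iota$-even and $\iota$-odd ones. The Hodge star exchanges the two subspaces, and the even forms are the pullbacks of $\mathcal H_B$. This proves the first assertion.

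Let $\mathcal L$ be the line bundle on $X$ whose sections are the $L$-valued holomorphic functions that are $O(|z|^{-1/2})$ at $Q$. Then $\mathcal L^2=\mathcal O(Q)$, $\deg\mathcal L=n$, and our differentials form $H^0(K_X\mathcal L)$, where $K_X$ is the canonical bundle. This space has dimension $g-1+n$, so $h^0(\mathcal L^{-1})=0$ by Riemann--Roch.

By Bertini's theorem, it suffices to show that the base divisor of $K_X\mathcal L$ is reduced and disjoint from $Q$. Indeed, a nonempty Zariski open subset of $\mathcal H_B\otimes\mathbb C$ meets $\mathcal H_B$ in a dense set. By Riemann--Roch, $x$ is a base point exactly when $h^0(\mathcal L^{-1}(x))=1$, and a multiple one exactly when $h^0(\mathcal L^{-1}(2x))=2$. For $n\ge2$ there are no base points.

If $n=1$, then $g=d\ge1$. A bundle of degree one cannot have two independent sections, so a base point $x$ is simple. Moreover $\mathcal L=\mathcal O(x)$, whence $2x\sim q_1+q_2$. If $x\in Q$, this gives $q_1\sim q_2$, which is impossible.

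If $n=0$, then $g=d+1\ge2$. A base point $x$ gives $\mathcal L=\mathcal O(x-y)$ with $y\ne x$ and $2x\sim2y$. If it were multiple, $x+y$ would move in a pencil. A curve of genus at least two has at most one pencil of degree two. Hence $x+y\sim2x$, again impossible.
\end{proof}

Fix a generic $\theta=\theta_1$, and put $\omega=\hat\theta$ and $h=|\omega|^2$. The quadratic differential $\omega^2$ has simple poles at $Q$. The zeros of $\omega$ form a set $Z=\{z_1,\dots,z_\ell\}\subset X$, where
$$
 \ell=2g-2+n=g+d-1.
$$
The flat metric $h$ is $\iota$-invariant. On $M$ it is admissible, with $k=0$, with $\alpha=1/2$ at the junctions and with $\alpha=2$ at the zeros.

\begin{proposition}\label{P52}
Both determinants in~\eqref{Theta} are positive, and
\begin{equation}\label{prod}
 \det\Delta_h^B\det\Delta_h^{B^*}=\pi^{2-n}\,
 \frac{\det\Delta_h\,\det G_B}{\Area(M,h)\det G}\,
 \frac{\det([v_i,v_j])_{i,j=1}^g}{\det([\theta_i,\theta_j])_{i,j=2}^d}.
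\end{equation}
\end{proposition}

\begin{proof}
\emph{Two quadratic forms.} Put $X'=X\setminus(Q\cup Z)$, and let $w=\int\omega$ be the local flat coordinate. It is defined up to translations and the sign changes of $L$. So $\partial_w$ and $\partial_{\bar w}$ map functions to sections of $L$, and sections to functions. All norms below are taken with respect to $h$.

Let $\mathcal V_0$ be the closure of $C_c^\infty(X';L\otimes\mathbb C)$ in the $H^1$ norm. Integration by parts gives $\int|df|^2=\|2\partial_{\bar w}f\|^2$ on $\mathcal V_0$. Let $T_0$ be the operator of this form. Points have zero capacity, so splitting sections into $\iota$-even and $\iota$-odd parts yields
$$
 T_0\simeq\Delta_h^B\oplus\Delta_h^{B^*}.
$$
In particular, $T_0>0$.

Next consider the closed operator $A=2\partial_w$ with domain $H^1(X)$. We have $A^*A=\Delta_h$. As $C_c^\infty(X')$ is dense in $H^1(X)$, the adjoint is $A^*=-2\partial_{\bar w}$ on
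$$
 \mathcal V=\{f\in L^2(X;L\otimes\mathbb C):\ \partial_{\bar w}f\in L^2\text{ on }X'\}.
$$
The operator $T=AA^*$ has the same nonzero spectrum as $\Delta_h$. Its kernel is spanned by the $g$ sections $\hat v_i/\omega$.

Near $z_j$, trivialize $L$ and choose a parameter $\zeta_j$ with $\omega=\zeta_j\,d\zeta_j$. Let $\chi_j$ be cutoff functions equal to $1$ near $z_j$, with small disjoint supports. We claim that
\begin{equation}\label{dom}
 \mathcal V=\mathcal V_0\oplus\operatorname{span}\{\chi_j/\zeta_j:1\le j\le\ell\}.
\end{equation}
Indeed, near $z_j$ an element $f\in\mathcal V$ satisfies $\partial_{\bar\zeta}f\in L^2(d^2\zeta)$ on the punctured disk. After subtracting a Cauchy transform, which is in $H^1$, we get a holomorphic function in $L^2(|\zeta|^2d^2\zeta)$. It has at most a simple pole. Near a junction, $f$ is an odd function of $w$. The same argument in the variable $w$ leaves a holomorphic function in $L^2(d^2w)$, which has no pole. Elsewhere $f\in H^1_{\rm loc}$ by ellipticity. This proves~\eqref{dom}.

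\emph{Krein's formula.} Put $\mathfrak t_\lambda[f]=\|2\partial_{\bar w}f\|^2+\lambda\|f\|^2$. For $\lambda\ge0$ and $b\in\mathbb C^\ell$, let $e_\lambda b$ minimize $\mathfrak t_\lambda$ on $\sum_jb_j\chi_j/\zeta_j+\mathcal V_0$. Define the Hermitian matrix $S(\lambda)$ by $b^*S(\lambda)b=\mathfrak t_\lambda[e_\lambda b]$. It is analytic on $[0,\infty)$ because $T_0>0$, and stationarity of the minimum gives $S'(\lambda)=e_\lambda^*e_\lambda$. The decomposition $\mathcal V=\mathcal V_0\oplus e_\lambda\mathbb C^\ell$ is $\mathfrak t_\lambda$-orthogonal. Therefore, for $\lambda>0$,
$$
 (T+\lambda)^{-1}-(T_0+\lambda)^{-1}=e_\lambda S(\lambda)^{-1}e_\lambda^* .
$$
The trace of the right hand side is $\partial_\lambda\log\det S(\lambda)$. By min-max, the difference of the heat traces of $T$ and $T_0$ is bounded. Its Mellin transform then shows that the trace of the left hand side is the derivative of $\log\det(T+\lambda)-\log\det(T_0+\lambda)$. Consequently,
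\begin{equation}\label{krein}
 \frac{\det(T+\lambda)}{\det(T_0+\lambda)}=C_0\det S(\lambda)
\end{equation}
with a constant $C_0>0$.

\emph{Large $\lambda$.} Near $z_j$ take $w=\zeta_j^2/2$. The function $E=\zeta_j^{-1}e^{-\sqrt\lambda|w|}$ satisfies
$$
 2\partial_{\bar w}E=-\sqrt\lambda\,\bar\zeta_j^{-1}e^{-\sqrt\lambda|w|},\qquad 4\partial_w\partial_{\bar w}E=\lambda E .
$$
Thus $\chi_jE$ lies in $\chi_j/\zeta_j+\mathcal V_0$, and $\mathfrak t_\lambda(\chi_jE,f)=O(e^{-c\sqrt\lambda})\|f\|$ for $f\in\mathcal V_0$. On the infinite cone,
$$
 \mathfrak t_\lambda[E]=2\lambda\int_{\mathbb C}e^{-\sqrt\lambda|\zeta|^2}d^2\zeta=2\pi\sqrt\lambda.
$$
It follows that $S(\lambda)=2\pi\sqrt\lambda\,I+O(e^{-c\sqrt\lambda})$. By Lemma~\ref{L22} and~\eqref{split}, the heat traces of $T$ and $T_0$ have the form $a_1t^{-1}+a_2t^{-1/2}+a_3+O(t^\delta)$. Hence the logarithm of the left hand side of~\eqref{krein} is a linear combination of $\lambda\log\lambda$, $\lambda$, $\sqrt\lambda$ and $\log\lambda$, plus $o(1)$. Comparing constant terms gives $C_0=(2\pi)^{-\ell}$.

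\emph{Small $\lambda$.} Let $V$ be the $\ell\times g$ matrix with entries $(\hat v_i/d\zeta_j)(z_j)$. The kernel of $S(0)$ corresponds under $e_0$ to $\ker T$. So it is the range of $V$, the map $V$ is injective, and $e_0V$ has the columns $\hat v_i/\omega$. Points exchanged by $\iota$ contribute complex conjugate terms to the sums and integrals over $X$. Therefore
$$
 V^*V=([v_i,v_j]),\qquad V^*S'(0)V=2G .
$$
Writing $\det'$ for the product of the nonzero eigenvalues, we obtain
\begin{equation}\label{small}
 \lim_{\lambda\to0^+}\lambda^{-g}\det S(\lambda)=\det\nolimits'S(0)\,\frac{2^g\det G}{\det([v_i,v_j])}.
\end{equation}

By definition, $b^*S(0)b$ is the squared norm of the projection of $2\partial_{\bar w}\sum_jb_j\chi_j/\zeta_j$ onto $(\partial_{\bar w}\mathcal V_0)^\perp$. This complement consists of the antiholomorphic $L^2$ functions on $X'$. By Lemma~\ref{L51} it has the basis $\overline{\hat\theta_i/\omega}$, whose Gram matrix is $2G_B$. Write $\hat\theta_i=f_i\,d\zeta_j$ near $z_j$. The Cauchy--Pompeiu formula gives
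$$
 \int_{X'}2\partial_{\bar w}\Bigl(\frac{\chi_j}{\zeta_j}\Bigr)\frac{\hat\theta_i}{\omega}\,dA
 =2\int\frac{f_i\,\partial_{\bar\zeta}\chi_j}{\zeta}\,d^2\zeta=-2\pi f_i(0).
$$
Hence $S(0)=2\pi^2F^*G_B^{-1}F$, where $F_{ij}=(\hat\theta_i/d\zeta_j)(z_j)$.

The first row of $F$ vanishes, since $\hat\theta_1=\omega$. The matrix $S(0)$ has rank $\ell-g=d-1$, so the other rows are independent. Their Gram matrix is $([\theta_i,\theta_j])_{i,j\ge2}$. By Jacobi's identity, the minor of $G_B^{-1}$ with indices $i,j\ge2$ equals $(G_B)_{11}/\det G_B$. Also $(G_B)_{11}=\Area(M,h)$. Thus
\begin{equation}\label{S0}
 \det\nolimits'S(0)=(2\pi^2)^{d-1}\,\frac{\Area(M,h)}{\det G_B}\,\det([\theta_i,\theta_j])_{i,j=2}^d .
\end{equation}
Finally, $\lambda^{-g}\det(T+\lambda)\to\det\Delta_h$ as $\lambda\to0^+$. Insert~\eqref{small} and~\eqref{S0} in~\eqref{krein}. The numerical factor is $(2\pi)^{-\ell}2^g(2\pi^2)^{d-1}=\pi^{n-2}$, and~\eqref{prod} follows.
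\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
Regularity of the zeta functions was proved in Section~\ref{S2}. The classical cases follow from~\eqref{split} and~\eqref{NN}.

Let $B$ be nonclassical. By~\eqref{split},
$$
 I_B-\frac{I_N+I_{N^*}}2=\log\frac{\det\Delta_m^B}{\Lambda_B\,(\det\Delta_m/\Area(M,m))^{1/2}}-\frac18\sum_{q\in Q}\log\Bigl|\frac{dz_q}{dx_q}\Bigr| .
$$
The factor $\Theta_B$ depends on $m$ only through $\prod_q|dz_q/dx_q|^{1/8}$, because $\kappa_q$ is proportional to $|dx_q/dz_q|$. By Proposition~\ref{P31}, it is therefore enough to verify~\eqref{main} for one metric.

If $d\ge1$, take $m=h$. At a junction the normalized parameter is $\pm w^2$, so $\kappa_q=1/4$ and $\prod_q\kappa_q^{-1/4}=2^n$. Since $\xi(s;1/2)=2^{-s}\zeta_R(s)$, where $\zeta_R$ is the Riemann zeta function, we have $\gamma(1/2)=(2\pi)^{-1/4}$. Thus $\Lambda_B\Lambda_{B^*}=(2\pi)^{-n}$, and
$$
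 \pi^{2-n}\frac{\Lambda_B}{\Lambda_{B^*}}=\pi^2\,2^n\Lambda_B^2=\pi^2\Lambda_B^2\prod_{q\in Q}\kappa_q^{-1/4}.
$$
The product of~\eqref{quot} and~\eqref{prod} is now the square of~\eqref{main}.

It remains to consider the three cases with $d=0$. For the half-plane, Lemma~\ref{L32} gives $I_B=\log\pi$ when the junctions are $0$ and $\infty$. A M\"obius transformation, together with the classical case $B=D$, yields the first expression in~\eqref{Texc}.

For the annulus take the flat metric, for which $\Area(M)=\det G=a$. Kronecker's limit formula says that the torus $\mathbb C/(\mathbb Z+iy\mathbb Z)$ has determinant $y^2\eta(iy)^4$, where $\eta$ is the Dedekind function; see~\cite{OPS}. The double corresponds to $y=2a$. The spectrum for $y=4a$ consists of the spectrum of the double and two copies of that of $\Delta^B$. Hence $\det\Delta^B=2\eta(4ia)^2/\eta(2ia)^2$. So~\eqref{main} holds with $\Theta_B=\eta(4ia)^2/\eta(2ia)^4$, which is the second expression in~\eqref{Texc}.

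On the flat M\"obius band, separate the transversal modes, with frequencies $\mu_j=\pi j/a$. For $N$, the longitudinal factor is periodic for even $j\ge0$ and antiperiodic for odd $j$. For $D$, the roles are reversed and $j\ge1$. The mode $j=0$ has determinant $1$. On a circle of length one, the periodic and antiperiodic heat traces differ by an exponentially small term as $t\to0$. Their determinants with mass $\mu$ have the ratio $\tanh^2(\mu/2)$. We may therefore sum over $j$ under the Mellin integral, and obtain
$$
 \frac{\det\Delta^D}{\det\Delta^N}=\prod_{j\ge1}\Bigl(\coth\frac{\pi j}{2a}\Bigr)^{2(-1)^j}
 =\Bigl(\sum_{j\in\mathbb Z}e^{-\pi j^2/a}\Bigr)^{-2}.
$$
Multiplication by $\Theta_N=a$ and Poisson summation give the third expression in~\eqref{Texc}.
\end{proof}

\section{Examples and applications}\label{S6}

\noindent\textbf{Simply connected polygons.}
Let $M$ be the upper half-plane, with junctions $x_1<\dots<x_{2n}$ and the Neumann condition on the intervals $J_i=(x_{2i-1},x_{2i})$. Put $y^2=-\prod_a(x-x_a)$. Then
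\begin{equation}\label{disk}
 \Theta_B=\pi\prod_{a<b}(x_b-x_a)^{1/4}
 \left|\det\Bigl(\int_{J_i}\frac{x^{j-1}dx}{|y|}\Bigr)_{i,j=1}^{n-1}\right|
 \prod_{a=1}^{2n}\Bigl|\frac{dz_{x_a}}{dx}(x_a)\Bigr|^{1/8}.
\end{equation}
For $n=1$ this is~\eqref{Texc}. For $n\ge2$, let $p$ be a real monic polynomial of degree $n-2$ with simple zeros $u_i\notin Q$. Take $\theta_1=\Re(p\,dx/y)$ and $\theta_j=\Re(x^{j-2}dx/y)$ for $j\ge2$. Vandermonde's formula gives
$$
 \det([\theta_i,\theta_j])_{i,j\ge2}=\prod_i|y(u_i)|^{-1}=\prod_a|p(x_a)|^{-1/2}.
$$
Moreover, $\kappa_{x_a}=p(x_a)^2\,|dx/dz_{x_a}|\prod_{b\ne a}|x_a-x_b|^{-1}$. The polynomial cancels from~\eqref{Theta}, leaving~\eqref{disk}.

Apart from its last product, \eqref{disk} is the $\mathrm{SLE}_8$ partition function of Liu, Peltola and Wu~\cite{LPW} for the pattern linking the two ends of each $J_i$. (Their $n\times n$ determinant reduces to $\pi$ times ours by taking the residue at infinity.) That function thus acquires a spectral meaning: by Theorem~\ref{Thm},
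\begin{equation}\label{ratio}
 \frac{\det\Delta_m^B}{\det\Delta_m^D}=\Theta_B\,\frac{\Lambda_B}{\Lambda_D},
\end{equation}
with $\Lambda_B/\Lambda_D$ given by~\eqref{LBD}.

\medskip
\noindent\textbf{The Aurell--Salomonson formula with mixed conditions.}
A Euclidean polygon is the half-plane with a Schwarz--Christoffel metric $m=\prod_j|x-p_j|^{2\alpha_j-2}|dx|^2$. Junctions inside the sides are included among the $p_j$, with $\alpha_j=1$. Here $k=0$ and
$$
 \Bigl|\frac{dz_{p_j}}{dx}(p_j)\Bigr|=\Bigl(\frac1{\alpha_j}\prod_{i\ne j}|p_i-p_j|^{\alpha_i-1}\Bigr)^{1/\alpha_j}.
$$
The Dirichlet determinant is given by the formula of Aurell and Salomonson~\cite{AS}, proved in~\cite[(7.5)]{K}. Together with~\eqref{disk} and~\eqref{ratio}, it makes every mixed determinant of the polygon explicit. If the conditions change only at the vertices of a triangle, then $n\le1$ and no periods occur.

As a check, take the right isosceles triangle with unit legs and the Neumann condition on the hypotenuse. Its spectrum is the Dirichlet spectrum together with $2\pi^2j^2$, $j\ge1$. So the left hand side of~\eqref{ratio} is $\sqrt2$. On the right hand side, \eqref{disk} gives $\Theta_B=4\sqrt2\,\pi^{3/2}/\Gamma(1/4)^2$. In terms of Hurwitz zeta functions,
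$$
 \xi(s;1/4)=8^{-s}\bigl(\zeta(s,1/2)+2\zeta(s,3/4)+\zeta(s,1)\bigr),
$$
whence $\Lambda_B/\Lambda_D=\Gamma(1/4)^2/(4\pi^{3/2})$. The product is $\sqrt2$, as required.

\medskip
\noindent\textbf{The Zaremba problem in the unit disk.}
We have $2^s\xi(s;1)=(2^s-4)\zeta_R(s-1)+\zeta_R(s)$, so $\gamma(1)=2^{1/6}\pi^{-1/4}e^{3\zeta_R'(-1)/2}$. For the Neumann condition on an arc of length $\vartheta\in(0,2\pi)$, formula~\eqref{ratio} becomes
$$
 \frac{\det\Delta^B}{\det\Delta^D}=2^{1/3}\sqrt\pi\;e^{3\zeta_R'(-1)+\vartheta/2\pi}\Bigl(2\sin\frac\vartheta2\Bigr)^{1/4}.
$$
The case $\vartheta=\pi$ is the one considered in~\cite{Do}.

\medskip
\noindent\textbf{Dirichlet--Neumann isospectrality.}
Some mixed problems keep their spectrum when the two conditions are exchanged~\cite{JLNP}. For orientable $M$, Proposition~\ref{P42} gives a necessary condition for this: the right hand side of~\eqref{quot} must equal one.

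For example, let $M$ be a curvilinear quadrilateral with alternating conditions on its four sides, and let $\mathfrak m$ be the extremal distance between the Dirichlet sides. Then $(\det\Pi)^2/\det G_B=\mathfrak m$, and
$$
 \frac{\det\Delta_m^B}{\det\Delta_m^{-B}}=\mathfrak m\,\exp\Bigl(\frac1{2\pi}\int_{\partial M}Bk\,ds\Bigr),
$$
whatever the angles and the Gaussian curvature. For geodesic sides, the two spectra therefore determine the conformal modulus. They can coincide only if the quadrilateral is conformally a square.

\end{document}
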